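\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_c}
\newcommand{\Cc}{\mathcal C_c}
\newcommand{\CO}{\mathcal C_0}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Lauter and Nistor determined the essential spectrum of the Hodge
Laplacian on a manifold with multi-cylindrical ends by means of
pseudodifferential operators on groupoids. We give a short direct proof
of their theorem. Two integrations by parts, which require no control of
the derivatives of the metric, show that a cut-off function almost
intertwines the resolvents of $d+\delta$ on the manifold and on a
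limiting cylinder. This one estimate gives both inclusions for the
essential spectrum. We obtain a half-line for every metric in the class
of Lauter and Nistor. We obtain their formula for its endpoint when the
limiting cylinders are Riemannian products, as their proof presupposes,
and we show by an example that this condition cannot be omitted.
\end{abstract}

\title[Multi-cylindrical ends]{The essential spectrum on manifolds with
multi-cylindrical ends:\ A direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

This paper contains a short proof of the theorem of Lauter and Nistor
\cite[Theorem 11]{LN} on the Hodge Laplacian of a manifold with
multi-cylindrical ends, which settled a question of Melrose
\cite[Conjecture 7.1]{Melrose}. Such a manifold is the interior of a
compact manifold with corners, with a complete metric that places each
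boundary hyperface at infinity. The theorem says that the essential
spectrum on $p$-forms is a half-line, which begins at the lowest point of
the spectra of the hyperfaces in degrees $p$ and $p-1$.

The paper is arranged as follows. Section \ref{Sec.Ends} describes the
metrics and attaches a limiting cylinder $Z_H$ to each hyperface $H$.
Section \ref{Sec.GO} contains the only estimate that the theorem needs
(Lemma \ref{lemma.compare}). It compares the resolvents of $d+\delta$ on
two complete manifolds whose metrics are uniformly close on a common open
set. We move each codifferential to the other side of an inner product,
where it becomes $d$. Since $d$ does not depend on the metric, it only
remains to compare inner products. In Section \ref{Sec.SP} we deduce that
a function of the Laplacian is compact precisely when the same function
of the Laplacian of every $Z_H$ is zero. Thus the essential spectrum is
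the union of the spectra of the cylinders. In Section \ref{Sec.App.I},
separation of variables turns this into the theorem of Lauter and Nistor
(Theorem \ref{theorem.main}).

The proof in \cite{LN}, also announced in \cite{LN2}, integrates a Lie
algebroid to a groupoid. It then uses the pseudodifferential calculus and
the $C^*$-algebras of this groupoid, its amenability, and the injectivity
of the vector representation. That method gives Fredholm conditions for
much more general operators; see \cite{CNQ} for its later development. A
second method, which comes from the $N$-body problem, treats the two
inclusions separately, by localizing singular sequences and by
constructing them. Cano Garc\'{\i}a \cite{Cano} used singular sequences
for corners of codimension two and metrics that are exact products on
the ends. The argument given here needs no groupoid, no
pseudodifferential operators, and no singular sequences. Nor does it need
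curvature bounds or elliptic estimates that are uniform at infinity. Its
analytic inputs are essential self-adjointness on complete manifolds and
local compactness.

Several of the ideas have earlier sources. The description of essential
spectra by limits at infinity is developed in \cite{Georgescu,GI,LS}.
That the spectrum on forms is continuous under uniform changes of the
metric is due to Dodziuk \cite{Dodziuk} for compact manifolds and to
Charalambous and Lu \cite{CL} for complete ones. Gol\'enia and Moroianu
\cite[Appendix A]{GM} proved a corresponding stability theorem for the
essential spectrum, and deeper results on $d+\delta$ under such changes
are in \cite{AKM}. Operators that almost intertwine two resolvents are
used systematically by Post \cite{Post}, and the passage from resolvents
to continuous functions is a standard step in index theory
\cite[Chapter 10]{HR}. Our contribution is to handle the cut-off and the
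change of metric in a single computation, and to read both inclusions off
it. We do not use any of the results just listed.

One point in \cite{LN} needs care. The metric there is an arbitrary
metric on the Lie algebroid. However, the formula for the restriction of
the Laplacian to a hyperface, displayed shortly before the theorem, holds
only when $Z_H$ is a Riemannian product. This is the case for Melrose's
exact $b$-metrics, and it is the hypothesis of Theorem
\ref{theorem.main}. Section \ref{Sec.App.II} treats all the remaining
metrics. There we prove that the essential spectrum is always a
half-line, and that on functions it is always $[0,\infty)$. We also give
a metric for which the formula for the endpoint fails on $2$-forms.

\section{Manifolds with corners and their ends\label{Sec.Ends}}

We work in the setting of \cite[Example 21]{LN}.

\vspace*{2mm}
{\bf Assumptions.}\ {\em Throughout, $M$ is a compact manifold with
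corners of dimension $n$, with interior $M_0$. Each boundary hyperface
$H$ is embedded and comes with a defining function $x_H$ and an integer
$c_H\ge1$.}
\vspace*{2mm}

The vector fields $V$ such that $Vx_H\in x_H^{c_H}\CI(M)$ for every $H$
are the sections of a vector bundle $A(M,c)$. Take local coordinates
$(x_1,\dots,x_k,y)$, where the $x_j$ are the defining functions of the
hyperfaces through a given point. Then a local frame of $A(M,c)$ consists
of the fields $x_j^{c_j}\pa_{x_j}$ and $\pa_{y_i}$. Over $M_0$ this bundle
is $TM_0$. We fix an arbitrary smooth metric $h$ on $A(M,c)$ and write $g$
for the resulting Riemannian metric on $M_0$.

A hyperface $H$ is again a compact manifold with corners, with interior
$H_0$. Its own hyperfaces are the components of the sets $H\cap H'$, and
they inherit the integers $c_{H'}$. This defines the bundle
$A(H,c^{(H)})$.

Patch the local fields $\pa_{x_H}$ by a partition of unity. This gives a
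vector field $V$ near $H$ with $Vx_H=1$ and with $Vx_{H'}=0$ near $H'$,
for all $H'\ne H$. Its flow defines a collar $H\times[0,r)$, on which
\begin{equation}\label{eq.split}
 A(M,c)=A(H,c^{(H)})\oplus\RR\,x_H^{c_H}\pa_{x_H}.
\end{equation}
On $M_0$ we put
$$
 t_H:=\int_{x_H}^1 s^{-c_H}\,ds .
$$
Then $t_H\to\infty$ as $x_H\to0$, and
$\pa_{t_H}=-x_H^{c_H}\pa_{x_H}$ in the collar. For large $R$, the end
$$
 U_{H,R}:=\{t_H>R\}=H_0\times(R,\infty)
$$
is thus an open subset both of $M_0$ and of the cylinder
$Z_H:=H_0\times\RR$. By \eqref{eq.split}, the restriction of $h$ to $H$
defines a metric $g_H$ on $Z_H$ that is invariant under translations in
$t_H$. We call $(Z_H,g_H)$ the {\em limiting cylinder} at $H$. Its
cross-section $H_0$ need not be compact.

All forms are complex, and $(\;,\;)_X$ and $\|\;\|_X$ denote the $L^2$
inner product and norm of forms on a Riemannian manifold $X$.

\begin{definition}\label{def.close}
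Let $U$ be a common open subset of two Riemannian manifolds $X$ and $Z$.
Their metrics are \underline{$\eps$-close} on $U$ if they define the same
square integrable forms on $U$, and all such forms satisfy
$$
 \tfrac12\|\alpha\|_X\le\|\alpha\|_Z\le2\|\alpha\|_X,\qquad
 |(\alpha,\beta)_X-(\alpha,\beta)_Z|\le\eps\|\alpha\|_X\|\beta\|_Z .
$$
\end{definition}

\begin{lemma}\label{lemma.ends}
(i)\ The form $dt_H$ is bounded on $M_0$ and on $Z_H$. For every $R$, the
set $\bigcap_H\{t_H\le R\}$ is a compact subset of $M_0$.

(ii)\ The manifolds $M_0$ and $Z_H$ are complete.

(iii)\ For every $\eps>0$, the metrics $g$ and $g_H$ are $\eps$-close on
$U_{H,R}$ once $R$ is large enough.
\end{lemma}

\begin{proof}
(i)\ The form $dt_H=-x_H^{-c_H}dx_H$ is a smooth section of $A(M,c)^*$
over the compact space $M$. The set in question is closed in $M$ and does
not meet $\pa M$.

(ii)\ By (i), $\sum_Ht_H$ is a proper function on $M_0$ with bounded
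differential, so $M_0$ is complete. For the same reason, $H_0$ is complete
for any metric $h_H$ on $A(H,c^{(H)})$. As $H$ is compact, $g_H$ lies
between two positive multiples of the complete metric $h_H+dt_H^2$.

(iii)\ In the splitting \eqref{eq.split}, the metrics $g$ and $g_H$ at a
point $(y,x)$ of the collar are $h(y,x)$ and $h(y,0)$. Since $H$ is
compact, $g(v,v)/g_H(v,v)\to1$ as $t_H\to\infty$, uniformly in the tangent
vector $v\ne0$. The same follows for the induced metrics on forms and for
the volume densities. Hence $(\alpha,\beta)_{Z_H}=(G\alpha,\beta)_{M_0}$
on $U_{H,R}$, with a bundle endomorphism $G$ that tends uniformly to the
identity as $R\to\infty$.
\end{proof}

\section{Geometric operators\label{Sec.GO}}

On a complete Riemannian manifold $X$, let $\delta_X$ be the formal
adjoint of $d$ and let $D_X:=d+\delta_X$. Let $\Delta_p^X$ be the
restriction of $D_X^2$ to $p$-forms. We write $\Delta_p$ for
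$\Delta_p^{M_0}$. Three standard facts will be used.

\begin{itemize}
\item[(F1)] On a complete manifold, a formally self-adjoint first order
differential operator whose principal symbol is bounded on unit covectors
is essentially self-adjoint on $\CIc$, and so are its powers
\cite{Chernoff}. This applies to $D_X$, and hence to $\Delta_p^X$. We
identify these operators with their closures.

\item[(F2)] If $\psi\in\CIc(X)$ and $f\in\Cc(\RR)$, then
$\psi f(\Delta_p^X)$ is compact. This is Rellich's lemma, since the domain
of $\Delta_p^X$ embeds continuously in $H^2_{\mathrm{loc}}$.

\item[(F3)] Let $T$ be self-adjoint and $f\in\Cc(\RR)$. By the spectral
theorem, $f(T)=0$ if and only if $f$ vanishes on $\sigma(T)$, and $f(T)$
is compact if and only if $f$ vanishes on $\ess(T)$.
\end{itemize}

\begin{lemma}\label{lemma.compare}
Let $X$ and $Z$ be complete Riemannian manifolds whose metrics are
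$\eps$-close on a common open subset $U$. Let $\chi:U\to[0,1]$ be a smooth
function whose support is closed both in $X$ and in $Z$, and suppose that
$|d\chi|\le\eps$ for both metrics. Let $J\alpha:=\chi\alpha$, regarded as
an operator from $L^2$-forms on $X$ to $L^2$-forms on $Z$. Then
$\|J\|\le2$ and
$$
 \|(D_Z-z)^{-1}J-J(D_X-z)^{-1}\|\le6\eps,\qquad z=\pm i .
$$
\end{lemma}

\begin{proof}
The bound on $J$ is clear. Let $\alpha$ and $\beta$ be smooth, compactly
supported forms on $X$ and on $Z$, respectively. Then $\chi\alpha$ and
$\chi\beta$ have compact support in $U$. Put $a:=(D_X-z)\alpha$ and
$b:=(D_Z-\bar z)\beta$. Since $d^2=0$,
$$
 \|a\|_X^2=\|\alpha\|_X^2+\|d\alpha\|_X^2+\|\delta_X\alpha\|_X^2,
$$
and likewise for $b$. We now integrate by parts twice:
\begin{align*}
 (\chi\,d\alpha,\beta)_Z&\approx(d(\chi\alpha),\beta)_Z
   =(\chi\alpha,\delta_Z\beta)_Z,\\
 (\chi\,\delta_X\alpha,\beta)_Z&\approx(\delta_X\alpha,\chi\beta)_X
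   =(\alpha,d(\chi\beta))_X\approx(\alpha,\chi\,d\beta)_X
   \approx(\chi\alpha,d\beta)_Z .
\end{align*}
Two of the signs $\approx$ move $\chi$ past $d$, each with an error of at
most $2\eps\|a\|_X\|b\|_Z$. The other two change the inner product, each
with an error of at most $\eps\|a\|_X\|b\|_Z$. Adding the two lines and
subtracting $z(\chi\alpha,\beta)_Z$ from both sides, we get
$$
 |(Ja,\beta)_Z-(J\alpha,b)_Z|\le6\eps\|a\|_X\|b\|_Z .
$$
The left hand side is the modulus of
$\big((D_Z-z)^{-1}Ja-J(D_X-z)^{-1}a,\,b\big)_Z$. By (F1), the forms $a$
and $b$ range over dense subspaces, and the lemma follows.
\end{proof}

\section{Spectral properties\label{Sec.SP}}

Fix a smooth function $\phi:\RR\to[0,1]$ that equals $0$ on $(-\infty,2]$
and $1$ on $[3,\infty)$. For large $R$, let $\chi_{H,R}:=\phi(t_H/R)$. Let
$J_{H,R}$ be multiplication by $\chi_{H,R}$, from $L^2$-forms on $M_0$ to
$L^2$-forms on $Z_H$.

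\begin{lemma}\label{lemma.fc}
For every $f\in\Cc(\RR)$ and every hyperface $H$,
$$
 \lim_{R\to\infty}
 \|f(\Delta_p^{Z_H})J_{H,R}-J_{H,R}f(\Delta_p)\|=0 .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemma.ends}, we have $|d\chi_{H,R}|=O(1/R)$, and Lemma
\ref{lemma.compare} applies on $U_{H,R}$ with $\eps\to0$ as $R\to\infty$.
Consider the functions $F\in\CO(\RR)$ for which
$$
 \|F(D_{Z_H})J_{H,R}-J_{H,R}F(D_{M_0})\|\longrightarrow0 .
$$
They form a closed subalgebra, because $\|J_{H,R}\|\le2$. It contains
$(s\pm i)^{-1}$, so it is all of $\CO(\RR)$ by the Stone--Weierstrass
theorem. Take $F(s)=f(s^2)$ and restrict to $p$-forms.
\end{proof}

\begin{theorem}\label{theorem.union}
For every metric on $A(M,c)$ and every $p$,
$$
 \ess(\Delta_p)=\bigcup_H\sigma(\Delta_p^{Z_H}).
$$
\end{theorem}

\begin{proof}
Both sides are closed sets, so it suffices to show that the same
functions $f\in\Cc(\RR)$ vanish on them. By (F3), this is the equivalence
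of the first and the last of the following conditions.
\begin{itemize}
\item[(a)] $f(\Delta_p)$ is compact.
\item[(b)] $\|J_{H,R}f(\Delta_p)\|\to0$ as $R\to\infty$, for every $H$.
\item[(c)] $\|f(\Delta_p^{Z_H})J_{H,R}\|\to0$ as $R\to\infty$, for every
$H$.
\item[(d)] $f(\Delta_p^{Z_H})=0$ for every $H$.
\end{itemize}

Since $J_{H,R}\to0$ strongly, (a) implies (b). Conversely, the function
$\psi_R:=\prod_H(1-\chi_{H,R})$ has compact support by Lemma
\ref{lemma.ends}(i), and $0\le1-\psi_R\le\sum_H\chi_{H,R}$. Therefore
$$
 \|f(\Delta_p)-\psi_Rf(\Delta_p)\|\le2\sum_H\|J_{H,R}f(\Delta_p)\|,
$$
and (b) implies (a) by (F2).

Conditions (b) and (c) are equivalent by Lemma \ref{lemma.fc}, and (d)
clearly implies (c). Finally, assume (c), and let $w$ be a compactly
supported $L^2$-form of degree $p$ on $Z_H$. Choose a translate $w_R$ of
$w$ supported in $\{t_H>3R\}$. Then $w_R$ is also a form on $M_0$, and
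$J_{H,R}w_R=w_R$. Translations are isometries of $Z_H$, so
$$
 \|f(\Delta_p^{Z_H})w\|_{Z_H}=\|f(\Delta_p^{Z_H})J_{H,R}w_R\|_{Z_H}
 \le2\|f(\Delta_p^{Z_H})J_{H,R}\|\,\|w\|_{Z_H}\longrightarrow0 .
$$
This proves (d).
\end{proof}

\begin{remark}
The smoothness of $h$ up to the boundary played no role. The proof applies
to every continuous metric on $A(M,c)$ whose restrictions to $M_0$ and to
the open hyperfaces $H_0$ are smooth.
\end{remark}

\section{Applications I: Metrics of product type\label{Sec.App.I}}

From now on $\pa M\ne\emptyset$ and $0\le p\le n$.

\begin{definition}\label{def.product}
The metric $h$ is of \underline{product type} if each limiting cylinder
$(Z_H,g_H)$ is isometric to a Riemannian product $(H_0,h_H)\times\RR$,
where $h_H$ is a metric on $A(H,c^{(H)})$.
\end{definition}

This is a condition on $h|_{\pa M}$ only. It holds, for instance, if
$g=\sum_Ha_H^2\,dt_H^2+k$, with constants $a_H>0$ and a smooth symmetric
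$2$-tensor $k$ on $M$. When all $c_H=1$, these are the exact $b$-metrics.

Let $\Delta_q^H$ be the Hodge Laplacian of $(H_0,h_H)$ on $q$-forms. As in
\cite{LN}, we put
$$
 m_H^{(q)}:=\min\sigma(\Delta_q^H),\qquad m^{(q)}:=\min_Hm_H^{(q)} .
$$
These numbers are understood to be $+\infty$ for $q=-1$ and for $q=n$,
when there are no $q$-forms on $H_0$.

\begin{theorem}[Lauter--Nistor]\label{theorem.main}
Let $h$ be a metric of product type on $A(M,c)$. Then
$\ess(\Delta_p)=[m,\infty)$, where $m=m^{(0)}$ for $p=0$ and
$m=\min\{m^{(p)},m^{(p-1)}\}$ for $p>0$.
\end{theorem}

\begin{proof}
Write the $p$-forms on the product $H_0\times\RR$ as
$\alpha+dt\wedge\beta$, with $\alpha$ and $\beta$ free of $dt$. Then
$$
 \Delta_p^{Z_H}=(\Delta_p^H\oplus\Delta_{p-1}^H)\otimes1
 +1\otimes(-\pa_t^2).
$$
For self-adjoint operators $S$ and $T$, the operator
$S\otimes1+1\otimes T$ is essentially self-adjoint on the tensor product
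of two cores, and its spectrum is the closure of $\sigma(S)+\sigma(T)$
\cite[Theorem VIII.33 and its Corollary]{RS}. Since
$\sigma(-\pa_t^2)=[0,\infty)$, we obtain
$$
 \sigma(\Delta_p^{Z_H})=[\min\{m_H^{(p)},m_H^{(p-1)}\},\infty).
$$
Now apply Theorem \ref{theorem.union}.
\end{proof}

\section{Applications II: General metrics\label{Sec.App.II}}

For a general metric the variables on $Z_H$ do not separate, but
translation invariance still rules out gaps in the spectrum.

\begin{theorem}\label{theorem.general}
For every metric on $A(M,c)$, we have $\ess(\Delta_p)=[m,\infty)$, where
$m=\min_H\min\sigma(\Delta_p^{Z_H})$.
\end{theorem}

\begin{proof}
By Theorem \ref{theorem.union}, we have to show that
$\sigma(\Delta_p^Z)$ is a half-line for each $Z=Z_H$. Write $t=t_H$.
Translation invariant forms on $Z$ are sections of a Hermitian bundle over
$H_0$. Let $\mathcal H$ be their $L^2$-space, the norm being taken over
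$H_0\times[0,1]$. The Fourier transform in $t$ identifies the $L^2$-forms
on $Z$ with $L^2(\RR;\mathcal H)$. It turns $d$ and $D_Z$ into the
families
$$
 d(\tau)=d(0)+i\tau\,dt\wedge,\qquad
 D(\tau)=d(\tau)+d(\tau)^*=D(0)+\tau B,
$$
where the star denotes the formal adjoint and $B$ is bounded. Each
$D(\tau)$ is essentially self-adjoint, by (F1) applied on $H_0$. For
$F\in\CO(\RR)$, the operator $F(D_Z)$ is then given by the family
$F(D(\tau))$. This family is norm continuous in $\tau$, since that is true
for resolvents.

Let $\iota$ be the contraction with $\pa_t$, which is a bounded operator.
Cartan's formula gives $d(\tau)\iota+\iota\,d(\tau)=i\tau$. As
$d(\tau)^2=0$, every smooth, compactly supported $u\in\mathcal H$
satisfies
$$
 |\tau|\,\|u\|^2=|(\iota u,d(\tau)^*u)+(\iota\,d(\tau)u,u)|
 \le2\|\iota\|\,\|u\|\,\|D(\tau)u\| .
$$
Hence, if $F$ has compact support, then $F(D(\tau))=0$ for large $|\tau|$.

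Now let $\lambda>0$ lie outside $\sigma(\Delta_p^Z)$. The spectral
projection $P$ of $\Delta_p^Z$ for $[0,\lambda]$ can be written as
$f(D_Z^2)\Pi$, where $f\in\Cc(\RR)$ and $\Pi$ is the projection onto
degree $p$. The family $P(\tau):=f(D(\tau)^2)\Pi$ is norm continuous. It
consists of idempotents for almost all $\tau$, and hence for all $\tau$,
and it vanishes for large $|\tau|$. A nonzero idempotent has norm at least
$1$, so $P(\tau)=0$ for all $\tau$. Thus $P=0$, which means that $\lambda$
lies below the spectrum.
\end{proof}

On functions, the conclusion of Theorem \ref{theorem.main} needs no
hypothesis on the metric. The following statement is the final corollary
of \cite{LN}.

\begin{corollary}
For every metric on $A(M,c)$, we have
$\sigma(\Delta_0)=\ess(\Delta_0)=[0,\infty)$.
\end{corollary}

\begin{proof}
We argue by induction on $n$. Choose a hyperface $H$ and a metric $h_H$ on
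$A(H,c^{(H)})$. Then $0\in\sigma(\Delta_0^H)$, because of the constant
functions if $H$ has no boundary, and by the induction hypothesis
otherwise. So $\|du\|/\|u\|$, for nonzero $u\in\CIc(Z_H)$, has infimum
zero in the metric $h_H+dt_H^2$. The same is then true in the equivalent
metric $g_H$, and Theorem \ref{theorem.general} applies with $m=0$.
\end{proof}

On forms of higher degree, the hypothesis cannot be dropped.

\begin{example}
Let $M$ be the closed unit ball in $\RR^4$, so that $H=S^3$. For $s>0$,
choose $h$ such that
$$
 g_H=g_{S^3}+a^2dt^2,\qquad a(y):=e^{-sy_1^2}.
$$
The metric induced on $H$ is the round one for every $s$. The first and
second Betti numbers of $S^3$ vanish, so $\min\{m^{(2)},m^{(1)}\}$ is a
positive number independent of $s$.

Let $\nu$ be the first positive eigenvalue of the quadratic form
$\int|d\varphi|^2a^{-1}$ on $L^2(S^3,a^{-1}d\mathrm{vol})$, and let
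$\varphi$ be a corresponding eigenfunction. The odd function $y_1$ is
orthogonal to the constants, so
$$
 \nu\le\frac{\int_{S^3}(1-y_1^2)\,e^{sy_1^2}}
            {\int_{S^3}y_1^2\,e^{sy_1^2}}\longrightarrow0
 \qquad\text{as }s\to\infty .
$$
The form $u:=d\varphi\wedge dt$ on $Z_H$ is closed, nonzero, and
translation invariant. Let $\omega=\gamma+\psi\,dt$ be a smooth, compactly
supported $1$-form, with $\gamma$ free of $dt$. Then
$$
 (u,d\omega)_{Z_H}
 =\int_{S^3\times\RR}\langle d\varphi,d_{S^3}\psi-\pa_t\gamma\rangle\,a^{-1}
 =\nu\int_{S^3\times\RR}\varphi\,\bar\psi\,a^{-1}
 =(\nu\varphi\,dt,\omega)_{Z_H}.
$$
Thus $\delta u=\nu\varphi\,dt$, and $(d\delta+\delta d)u=\nu u$. For a
nonzero $\rho\in\CIc(\RR)$, the forms $u_L:=\rho(t/L)u$ therefore satisfy
$\|(\Delta_2^{Z_H}-\nu)u_L\|=O(1/L)\,\|u_L\|$ as $L\to\infty$. It follows
that $\nu\in\sigma(\Delta_2^{Z_H})$, which is $\ess(\Delta_2)$ by Theorem
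\ref{theorem.union}. For large $s$, the essential spectrum of $\Delta_2$
thus begins strictly below $\min\{m^{(2)},m^{(1)}\}$.
\end{example}

\end{document}
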